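\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Greg}{\Gamma_{\mathrm{reg}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Real}{Re}

\title[]{A Stieltjes Theorem for Electrostatic Equilibria in the Complex Plane}
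\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Stieltjes' classification of the equilibria of $n$ logarithmic charges by occupation numbers survives, for large $n$, in the complex plane. The external potential may be any sum of $n$ times a harmonic polynomial and the potentials of finitely many positive charges of size $O(n)$ in arbitrary position. All but a vanishing fraction of the equilibria lie along systems of disjoint arcs, and near each such system there is exactly one equilibrium for each admissible list of occupation numbers. The equilibria become uniformly distributed with respect to the masses of the arcs, and every positive critical measure is a limit of equilibria. We also classify the positive critical measures and show that they form a contractible space.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

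Given a finite (possibly empty) set $\cA\subset\bbC$, positive numbers $\{q_a\}_{a\in\cA}$, and a polynomial $W$, one can ask for all configurations of $n$ unit charges that are at rest when a charge $q_a$ is fixed at each $a\in\cA$ and the background potential is $n\Real W$. For the logarithmic interaction, these are the sets of $n$ distinct points in $\bbC\setminus\cA$ that satisfy
\begin{equation}\label{equil}
\sum_{i\neq j}\frac{1}{z_j-z_i}+\sum_{a\in\cA}\frac{q_a}{z_j-a}=nW'(z_j),\qquad j=1,\ldots,n.
\end{equation}
We call such a set an \textit{equilibrium}. Let $k$ be the degree of $W$, with $W=0$ if $k=0$, and put
\[
p:=|\cA|+k-1,\qquad H_n:=\binom{n+p-1}{n}.
\]
There are at most $H_n$ equilibria. This count goes back to Heine \cite{Heine}; see \cite{Shap,MaSh} and Proposition \ref{limits}. When $p=1$, the only equilibrium is an affine image of the zero set of a Jacobi, Laguerre, or Hermite polynomial, so we assume that $p\geq2$.

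On the real line there is a complete answer \cite{Stieltjes}.

\begin{theorem}[Stieltjes, 1885]\label{stieltjes}
Suppose $W=0$ and $\cA=\{a_0<\cdots<a_p\}$ is real. For every list of non-negative integers $n_1,\ldots,n_p$ with sum $n$, exactly one equilibrium has $n_j$ charges in $(a_{j-1},a_j)$ for each $j$. There are no other equilibria.
\end{theorem}

The proof minimizes the energy over configurations with the given occupation numbers. This method is not available for complex data. Equilibria in the plane are saddle points, and no intervals are given in advance on which the charges could be counted. Finding a theory for this setting is one of the themes of the survey \cite{MMM}. Simanek \cite{Sim} used paraorthogonal polynomials to solve an inverse problem: given points on the unit circle, he constructed fixed charges in the plane that hold them in equilibrium. We treat the direct problem, in which the field is given and all of its equilibria are sought.

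We let $n\to\infty$ and allow the fixed charges to depend on $n$, assuming only that
\[
q_a>0,\qquad q_a/n\to\tau_a\in[0,\infty).
\]
Put
\[
A(z):=\prod_{a\in\cA}(z-a),\qquad G(z):=W'(z)-\sum_{a\in\cA}\frac{\tau_a}{z-a},\qquad C^\mu(z):=\int\frac{d\mu(x)}{z-x}.
\]
A compactly supported probability measure $\mu$ is called \textit{critical} if there is a polynomial $V_\mu$, necessarily of degree $p-1$, such that
\begin{equation}\label{critdef}
(C^\mu)^2-2GC^\mu=V_\mu/A\qquad\text{almost everywhere in }\bbC.
\end{equation}
Let $\Gamma$ be the set of critical measures and let $\cE_n$ be the set of counting measures $\frac1n\sum_j\delta_{z_j}$ of equilibria. For $n\geq2$ all of these measures are supported in one disk, and we fix a metric for the weak topology there.

Mart\'inez-Finkelshtein and Rakhmanov \cite{MR1} introduced critical measures as the continuous counterparts of equilibria. They proved that limits of equilibria are critical and described critical measures by means of quadratic differentials. The real case had been treated in \cite{MSaff}. For $W=0$ and constant $q_a$, they derived in \cite{MR2} quantization conditions that an equilibrium with well separated arcs must satisfy. As they point out, one must still decide which arcs and which integers occur. They do this for $p=2$ (see also \cite{STT}) and comment on $p=3$. In the same setting, it is stated in \cite[Section 4.3]{Rak} that every critical measure is a limit of equilibria. For polynomial fields, particular critical measures were constructed in \cite{Rak,KS}, and equilibria were related to degenerate orthogonal polynomials in \cite{BCG}. We are not aware of an earlier description of the set of all equilibria for general $p$ in a complex field whose strength grows with $n$.

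The support of a critical measure has at most $p$ components. If it has exactly $p$, then they are analytic arcs (Lemma \ref{shape}) and we call the measure \textit{regular}. Let $\Greg$ be the set of regular critical measures. Our first theorem says that these arcs play the role of Stieltjes' intervals.

\begin{theorem}\label{local}
Let $\mu\in\Greg$ have arcs $\sigma_1,\ldots,\sigma_p$ with masses $m_j=\mu(\sigma_j)$.
\begin{itemize}
\item[i)] For every sufficiently small $\delta>0$ there is an $\eps>0$ such that the following holds for all large $n$. If the integers $n_1,\ldots,n_p$ have sum $n$ and satisfy $|n_j/n-m_j|<\eps$, then exactly one equilibrium has $n_j$ charges within distance $\delta$ of $\sigma_j$ for each $j$. These equilibria include all those whose counting measures lie in a certain neighborhood of $\mu$ that is independent of $n$.
\item[ii)] Every critical measure near $\mu$ is regular and has one arc near each $\sigma_j$. The masses of these arcs map a neighborhood of $\mu$ in $\Gamma$ homeomorphically onto an open subset of the hyperplane $m_1+\cdots+m_p=1$.
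\end{itemize}
\end{theorem}

By part (ii), the formula
\[
d\Theta:=(p-1)!\,dm_1\cdots dm_{p-1}
\]
defines a measure on $\Greg$ that does not depend on the numbering of the arcs. In Theorem \ref{stieltjes}, the fractions $n_j/n$ fill out one simplex, whose volume is $1/(p-1)!$. In the plane, $\Greg$ falls into cells with different arrangements of arcs, and the volumes of the cells vary with the field. Our main result is that the total volume is always that of the simplex, and that Theorem \ref{local} accounts for almost all equilibria.

\begin{theorem}\label{global}
The set $\Greg$ is dense in $\Gamma$, the measure $\Theta$ has total mass one, and for every weakly continuous function $f$,
\begin{equation}\label{equid}
\lim_{n\to\infty}\frac1{H_n}\sum_{\nu\in\cE_n}f(\nu)=\int_{\Greg}f\,d\Theta.
\end{equation}
In particular, the number of distinct equilibria is $(1+o(1))H_n$. Moreover, $\cE_n$ converges to $\Gamma$ in the Hausdorff metric, so every critical measure is a limit of equilibria along the full sequence of integers $n$.
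\end{theorem}

No genericity is assumed of $\cA$, $\{\tau_a\}$, or $W$. We do use the positivity of the fixed charges, so the attracting charges that appear in \cite{Sim} are not covered (see Section \ref{attract}).

The proof of Theorem \ref{global} rests on a classification of $\Gamma$. Write
\[
\varphi(z):=\Real W(z)-\sum_{a\in\cA}\tau_a\log|z-a|,\qquad U^\mu(z):=-\int\log|z-x|\,d\mu(x),\qquad\Psi_\mu:=U^\mu+\varphi.
\]
The \textit{terminals} of the field are the points of $\cA$ and the $k$ rays from the origin on which the leading term of $W$ is positive. They form a set $\cT$ with $p+1$ elements. A path ends at a terminal ray if it eventually runs to infinity along that ray. For distinct terminals $a$ and $b$, define
\begin{equation}\label{ddef}
d_\mu(a,b):=\sup\Big\{\inf_\gamma\Psi_\mu:\ \gamma\text{ is a path from $a$ to $b$}\Big\}.
\end{equation}

\begin{theorem}\label{classify}
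A critical measure $\mu$ is determined by the function $d_\mu$, even if that function is known only up to an additive constant. The map $\mu\mapsto d_\mu$ is a homeomorphism of $\Gamma$ onto a compact retract of the Euclidean space of real functions on unordered pairs of terminals. In particular, $\Gamma$ is contractible.
\end{theorem}

Several of our tools are adapted from earlier work. The existence argument behind Theorem \ref{classify} is a version, with several levels, of the max-min method of \cite{Rak,KS}. The uniqueness argument is a length--area estimate of the kind used in \cite{Strebel}. Theorem \ref{local} is proved by the WKB method, which was applied to this problem in \cite{MR2}. The main new step is the lower bound for the mass of $\Theta$. To each nonzero element of an auxiliary space of polynomials of dimension $H_n$, we attach a critical measure whose masses are multiples of $1/n$, and we show that at least $H_n$ different measures must arise. Counting dimensions by leading terms is an idea familiar from \cite{Ok}.

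Section \ref{apps} contains consequences for electrostatics and for Lam\'e equations. Theorems \ref{local}, \ref{global}, and \ref{classify} are proved in Section \ref{prf}, and Section \ref{exa} contains examples.

\section{Applications}\label{apps}

\subsection{Electrostatics}

The following is the planar replacement for the last sentence of Theorem \ref{stieltjes}.

\begin{corollary}\label{most}
For every $\eta>0$ there are finitely many regular critical measures such that, for all large $n$, Theorem \ref{local}i applied to these measures produces all but at most $\eta H_n$ of the equilibria.
\end{corollary}

\begin{proof}
Choose a compact subset of $\Greg$ of $\Theta$-measure greater than $1-\eta$ and cover it by finitely many of the open neighborhoods from Theorem \ref{local}i. By (\ref{equid}), their union eventually contains more than $(1-\eta)H_n$ elements of $\cE_n$.
\end{proof}

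When $\cA$ is empty, (\ref{equil}) is the saddle point equation of a one-matrix model with complex potential. In that subject it is customary to label saddle points by the numbers of eigenvalues on the cuts (see \cite{DV}). Corollary \ref{most} justifies this as a local labeling of almost all saddle points, for every potential and with no assumption that the cuts are small.

\subsection{The Lam\'e Equation}\label{lame}

Put $G_n(z):=W'(z)-\frac1n\sum_aq_a/(z-a)$. If $y(z)=\prod_j(z-z_j)$, then (\ref{equil}) says that $A(y''-2nG_ny')$ is divisible by $y$. Hence
\begin{equation}\label{ode}
y''-2nG_ny'-n^2\frac{V}{A}\,y=0
\end{equation}
for a polynomial $V$ of degree at most $p-1$, called the \textit{Van Vleck polynomial} of the equilibrium.

The exponents of (\ref{ode}) at $a\in\cA$ are $0$ and $1-2q_a<1$. Therefore the solutions holomorphic at $a$ are the multiples of a single solution $y_a$ with $y_a(a)=1$, and $y_a$ depends holomorphically on $V$. In particular, the zeros of a nonzero polynomial solution are simple, avoid $\cA$, and satisfy (\ref{equil}).

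\begin{corollary}\label{vv}
The normalized counting measures of the Van Vleck polynomials converge to the image of $\Theta$ under $\mu\mapsto V_\mu$. The sets of Van Vleck polynomials converge in the Hausdorff metric to the contractible set $\{V_\mu:\mu\in\Gamma\}$. If $p=2$, this set is an arc or a tripod, that is, three arcs joined at a common endpoint.
\end{corollary}

The case $p=2$ consists of the Heun equation and its confluent, biconfluent, and triconfluent forms, with parameters that may grow with the degree.

\begin{proof}
The first two claims follow from Theorems \ref{global} and \ref{classify}, Proposition \ref{limits}, and Lemma \ref{shape}iii. If $p=2$, then the two smallest of the three values of $d_\mu$ are equal, by (\ref{ultra}) below. Modulo constants, such triples form three half-lines with a common origin. Theorem \ref{classify} embeds $\Gamma$ in this space as a compact connected set, and $\Gamma$ has more than one point by Theorem \ref{global}.
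\end{proof}

\section{Proofs and Calculations}\label{prf}

We write $I(\mu):=\int U^\mu\,d\mu$ for the logarithmic energy and $d^2z$ for area measure. A point $a\in\cA$ is called \textit{heavy} if $\tau_a>0$.

\subsection{A Priori Bounds}

A \textit{test field} is a locally Lipschitz function $h:\bbC\to\bbC$ that vanishes near $\cA$. For a compactly supported probability measure $\mu$, put
\[
\cD_\mu(h):=\iint_{x\neq y}\frac{h(x)-h(y)}{x-y}\,d\mu(x)d\mu(y)-2\int hG\,d\mu.
\]
If $I(\mu)<\infty$ and $h$ has compact support, then Fubini's Theorem and the Cauchy--Pompeiu formula give
\begin{equation}\label{weyl}
\int\big((C^\mu)^2-2GC^\mu\big)\,\bar\partial h\,d^2z=-\pi\cD_\mu(h).
\end{equation}

\begin{lemma}\label{bound}
Suppose $\mu$ is not a point mass. Let $\cA\subset\{|z|<r\}$ and put $t(z):=\max(|z|-r,0)$.
\begin{itemize}
\item[i)] If $k=0$ and $\Real\cD_\mu(h)\geq0$ for $h=-tz/|z|$, then $\supp\mu\subset\{|z|\leq r\}$.
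\item[ii)] Let $g$ be a function on $\{|z|\geq r\}$ with $|g|\leq b$ and Lipschitz constant at most $1$. Suppose $\Real(gG)\geq1$ on the part of $\supp\mu$ in that region. If $\Real\cD_\mu(t^mg)\geq0$ for all $m\geq1$, then $\supp\mu\subset\{|z|\leq r+4b\}$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Here $\Real(hG)\geq0$, and $z+h(z)$ is the nearest point projection onto the disk. So the difference quotient of $h$ has non-positive real part, and this real part is negative unless both points lie in the disk.

ii) Put $M_m:=\int t^md\mu$ and $h:=t^mg$. If $t(x)\geq t(y)$, then
\[
|h(x)-h(y)|\leq b\big(t(x)^m-t(y)^m\big)+t(y)^m|x-y|.
\]
Since $|t(x)-t(y)|\leq|x-y|$, the hypothesis gives $2M_m\leq b\sum_{i=0}^{m-1}M_iM_{m-1-i}+M_m$. Comparison with the recursion for the Catalan numbers shows that $M_m\leq(4b)^m$ for all $m$. Hence $t\leq4b$ on $\supp\mu$.
\end{proof}

\begin{prop}\label{limits}
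All equilibria with $n\geq2$ lie in a fixed disk, and $|\cE_n|\leq H_n$. If $\mu_n\in\cE_n$ converges to $\mu$ along a subsequence, then $\mu\in\Gamma$ and the corresponding Van Vleck polynomials converge to $V_\mu$.
\end{prop}

\begin{proof}
Multiply (\ref{equil}) by $h(z_j)$ and sum over $j$. This shows that $\cD_{\mu_n}$, formed with $G_n$ in place of $G$, vanishes identically. Lemma \ref{bound} now provides the disk; when $k\geq1$ we take $r$ large and $g=1/G_n$. We note for later use that the same argument bounds the zeros of any polynomial solution of (\ref{ode}) whose degree lies between $n/2$ and $2n$.

The operator $y\mapsto A(y''-2nG_ny')$ sends $z^j$ to $\lambda_jz^{j+p-1}$ plus lower order terms. The $\lambda_j$ are distinct, since $\lambda_j$ is a fixed nonzero multiple of $j$ if $k\geq1$ and equals $j(j-1+2\sum q_a)$ if $k=0$. Write $y=z^n+c_1z^{n-1}+\cdots+c_n$ and $n^2V=v_0z^{p-1}+\cdots+v_{p-1}$, and give $v_i$ the weight $i$. Comparing coefficients in (\ref{ode}) gives $v_0=\lambda_n$ and expresses each $c_j$ as a polynomial of weight at most $j$ in $v_1,\ldots,v_{p-1}$. There remain $p-1$ equations, of weights at most $n+1,\ldots,n+p-1$. Their solution set is bounded and hence finite. After the substitution $v_i=\beta_i+t_i^i$ with generic constants $\beta_i$, B\'ezout's Theorem gives $(p-1)!\,|\cE_n|\leq(n+1)\cdots(n+p-1)$.

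Finally, $C_n:=C^{\mu_n}$ satisfies $C_n^2+C_n'/n-2G_nC_n=V_n/A$, where $V_n$ is the Van Vleck polynomial. Evaluating this outside the disk shows that $V_n$ converges. We have $C_n\to C^\mu$ locally in $L^1$. Also $C_n'/n\to0$ locally in measure, because $|C_n'/n|^{3/4}\leq n^{-3/2}\sum_j|z-z_j|^{-3/2}$. This proves (\ref{critdef}).
\end{proof}

\subsection{The Shape of a Critical Measure}

For a polynomial $V$ of degree at most $p-1$, put $R_V:=G^2+V/A$. Fix $\mu\in\Gamma$ and write $R=R_{V_\mu}$ and $\Psi=\Psi_\mu$. The function $\Psi$ is superharmonic in $\bbC$, and (\ref{critdef}) says that
\[
B:=-2\partial\Psi=C^\mu-G
\]
satisfies $B^2=R$ almost everywhere. The polynomial $A^2R$ has degree exactly $2p$.

Let $Z$ consist of $\cA$ and the zeros of $R$. A \textit{trajectory} is a maximal curve in $\bbC\setminus Z$ along which $R\,dz^2<0$, and an \textit{orthogonal trajectory} is one along which $R\,dz^2>0$. Exactly $m+2$ of each kind issue from a point where $R$ has order $m\geq-1$. Near a heavy point, where $R\sim\tau_a^2(z-a)^{-2}$, the trajectories are closed (see \cite[Chapter III]{Strebel}). Results like the next lemma appear in \cite{MR1,KS}; we include a short proof.

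\begin{lemma}\label{shape}\
\begin{itemize}
\item[i)] The potential $U^\mu$ is continuous. The support of $\mu$ avoids the heavy points and is a finite union of disjoint finite trees whose edges are trajectories. The function $\Psi$ is constant on each tree. Near a point of $\supp\mu\setminus Z$ we have $\Psi=\mathrm{const}-|\Real w|$ and $d\mu=|dw|/\pi$, where $w$ is a primitive of $\sqrt R$.
\item[ii)] Each leaf $e$ of the support is either a simple pole of $R$, or a zero of odd order that is the vertex of a sector in which $\Psi>\Psi(e)$. There are at most $p$ trees. If there are $p$, then $A^2R$ has simple zeros and the trees are arcs that join these zeros in pairs.
\item[iii)] The set $\Gamma$ is compact, the map $\mu\mapsto V_\mu$ is continuous and injective, and $U^\nu\to U^\mu$ uniformly on $\bbC$ as $\nu\to\mu$ in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
i) In a small square in the coordinate $w$, the gradient of $\Psi$ is $(\pm1,0)$ almost everywhere. So $\Psi$ is a concave function of $\Real w$ with slopes $\pm1$. Either it is harmonic in the square or it has the stated form. It follows that $\supp\mu\setminus Z$ is a union of trajectories. At a point $e\in Z$ that is not heavy we have $|\nabla\Psi|=O(|z-e|^{-1/2})$, so $\Psi$ is continuous there and $\mu$ has no atom.

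The support contains no Jordan curve. Indeed, $\Psi$ would equal a constant on the curve and be at least that constant inside, whereas $\Psi$ decreases on both sides of the support. So the support misses a punctured neighborhood of each heavy point $a$, and (\ref{critdef}) gives $(\mu(\{a\})+\tau_a)^2=\tau_a^2$, which excludes an atom at $a$. Each trajectory in the support is bounded and has $|dw|$-length at most $\pi$, so both of its ends converge to points of $Z$. There are only finitely many such trajectories.

ii) Let $R$ have order $m$ at $e$. The $m+2$ trajectories at $e$ bound sectors in which $\Psi-\Psi(e)$ has a constant sign. The sign changes across each of the $m+1$ trajectories that are not in the support. Hence $m$ is odd, and the positive sign occurs if $m\geq1$. The leaves are therefore among the zeros of $A^2R$, and each tree has at least two leaves.

iii) By (\ref{weyl}) we have $\cD_\mu=0$, so Lemma \ref{bound} confines all critical measures to one disk. The polynomial $V_\mu$ depends continuously on the moments of $\mu$, and (\ref{critdef}) passes to weak limits. Conversely, $V_\mu$ determines $C^\mu$ near infinity. It therefore determines $\mu$, because the support has zero area and connected complement. Since the polynomials $V_\mu$ are bounded, the trajectories through a fixed neighborhood of each heavy point are closed for all $\mu$, so the supports avoid that neighborhood. Elsewhere $|\nabla U^\mu|\leq|G|+|R|^{1/2}$. The potentials are thus equicontinuous, and $U^\mu+\log|z|\to0$ at infinity uniformly in $\mu$.
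\end{proof}

The numbers $d_\mu(a,b)$ are finite. To see this, note that a path leaving a point of $\cA$ crosses a small circle about it. A path between two terminal rays either meets a fixed large circle or, outside that circle, crosses a ray on which the leading term of $W$ is negative. Also $|d_\mu-d_\nu|\leq\sup|U^\mu-U^\nu|$, so $d_\mu$ is continuous in $\mu$. Concatenating paths gives
\begin{equation}\label{ultra}
d_\mu(a,c)\geq\min\{d_\mu(a,b),d_\mu(b,c)\}.
\end{equation}
We will also use (\ref{ddef}) and (\ref{ultra}) with a point of the plane in place of a terminal.

By (\ref{ultra}), the relation ``$a=b$ or $d_\mu(a,b)\geq\lambda$'' is an equivalence relation on $\cT$ for each real $\lambda$. A class with at least two elements, for any $\lambda$, is a \textit{cluster} of $\mu$. The \textit{level} $\lambda_P$ of a cluster $P$ is the minimum of $d_\mu$ over the pairs in $P$. The \textit{children} of $P$ are the classes into which it is divided by the relation ``$a=b$ or $d_\mu(a,b)>\lambda_P$.'' The clusters are the interior vertices of a rooted tree with $p+1$ leaves, so
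\begin{equation}\label{children}
\sum_P\big(\#\{\text{children of }P\}-1\big)=p.
\end{equation}
A \textit{cut} of $P$ is a partition of $P$ into two nonempty unions of children. We identify a cut with the set of pairs that it separates. A \textit{split} $S$ is a partition of $\cT$ into two nonempty sets. For any function $d$ on pairs, $d(S)$ denotes the maximum of $d$ over the pairs separated by $S$.

For $x\in\supp\mu\setminus Z$, let $\ell_x$ be the orthogonal trajectory through $x$. Along both halves of $\ell_x$, the function $\Psi$ decreases at unit speed in the metric $|dw|$. By Lemma \ref{shape}i, neither half can meet the support again. With finitely many exceptions neither half ends at a point of $Z$, and we then call $x$ \textit{generic}. In that case $\Psi\to-\infty$ along both halves, so both tend to infinity and $\ell_x$ divides the plane into two sides. A terminal ray lies eventually on one side, because $\Psi\to+\infty$ along it. Thus $\ell_x$ induces a partition $S_x$ of $\cT$. Put
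\[
m_\mu(S):=\mu\{x:\ x\text{ is generic and }S_x=S\}.
\]

\begin{lemma}\label{splits}
Let $x$ be generic and put $P(x):=\{a\in\cT:d_\mu(x,a)=\Psi(x)\}$.
\begin{itemize}
\item[i)] The partition $S_x$ is a split, $P(x)$ is a cluster, and $d_\mu(S_x)=\lambda_{P(x)}=\Psi(x)$. The pairs at which the maximum $d_\mu(S_x)$ is attained form a cut of $P(x)$.
\item[ii)] The clusters divided by $S_x$ are exactly those that contain $P(x)$.
\item[iii)] For each split $S$, the function $\mu\mapsto m_\mu(S)$ is continuous on $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that every leaf $e\notin\cA$ can be joined to a terminal by a path on which $\Psi>\Psi(e)$ except at $e$. We use downward induction on the finitely many values $\Psi(e)$. Let $\Omega$ be the component of $\{\Psi>\Psi(e)\}$ that contains the sector from Lemma \ref{shape}ii. If $\Omega$ is bounded, then by the maximum principle it contains a heavy point or a tree of the support, and in the second case the induction applies. If $\Omega$ is unbounded, then $k\geq1$. On every large circle the set $\{\Psi>\Psi(e)\}$ then consists of $k$ arcs, each meeting a terminal ray, so $\Omega$ contains the far part of such a ray.

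Put $\lambda:=\Psi(x)$. The set $\{\Psi\geq\lambda\}$ meets $\ell_x$ only at $x$. Following the support from $x$ to a leaf in each direction, we find an element of $P(x)$ on each side of $\ell_x$. By (\ref{ultra}), $P(x)$ is a class of the relation at level $\lambda$. If $\ell_x$ separates $a$ from $b$, then every path between them meets $\ell_x$, and from the meeting point one can climb along $\ell_x$ to $x$. Hence
\[
d_\mu(a,b)\leq\min\{d_\mu(x,a),d_\mu(x,b)\}\leq\lambda.
\]
So a separated pair has $d_\mu(a,b)=\lambda$ exactly when it lies in $P(x)$, and no child of $P(x)$ is divided. This proves (i). If a cluster $P$ contains a separated pair $a,b$, then $\lambda\geq d_\mu(x,a)\geq\lambda_P$, and (\ref{ultra}) gives $P(x)\subset P$. This proves (ii).

For (iii), fix one path between each two terminals. On these paths $\Psi_\nu$ has a lower bound that is independent of $\nu\in\Gamma$. Let $\nu$ be near $\mu$ and let $x'$ be a generic point of $\nu$ near $x$. Then the curve $\ell_{x'}$ of $\nu$ follows $\ell_x$ closely until $\Psi_\nu$ has fallen well below that bound, and afterwards it misses the fixed paths. Its intersection numbers modulo $2$ with these paths are therefore those of $\ell_x$, so $S_{x'}=S_x$. It follows that each $m_\nu(S)$ is lower semicontinuous in $\nu$. These finitely many functions have sum $1$, so they are continuous.
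\end{proof}

\subsection{An Extremal Problem}

For $\mu\in\Gamma$ and an arbitrary real function $d$ on pairs of terminals, define
\[
L_\mu(d):=\sum_Sm_\mu(S)\,d(S)-\frac12I(\mu)-\int\varphi\,d\mu.
\]
This is jointly continuous, it is non-decreasing in $d$, and $L_\mu(d+c)=L_\mu(d)+c$ for constants $c$. By Lemma \ref{splits}i, $L_\mu(d_\mu)=I(\mu)/2$.

\begin{lemma}\label{area}
If $\mu$ and $\nu$ are distinct critical measures, then $L_\mu(d_\nu)<L_\nu(d_\nu)$.
\end{lemma}

\begin{proof}
Put $\alpha:=\nabla\Psi_\nu$ and $\beta:=\nabla\Psi_\mu$. Then
\[
2\pi I(\nu-\mu)=\int|\alpha-\beta|^2d^2z=\int(|\alpha|-|\beta|)^2d^2z+2\int\big(|\alpha||\beta|-\alpha\cdot\beta\big)\,d^2z.
\]
The first term on the right is positive. Otherwise $R_{V_\nu}$ and $R_{V_\mu}$ would have the same modulus and the same behavior at infinity, and so $V_\nu=V_\mu$.

The last integral is conformally invariant and its integrand is non-negative. We keep only the part swept out by the disjoint curves $\ell_x$ of $\mu$. Parametrize each half of $\ell_x$ by $s=\Psi_\mu(x)-\Psi_\mu$. In the coordinate $w$, the area element is $\pi\,ds\,d\mu(x)$ and the integrand is at least $2\max(\partial_s\Psi_\nu,0)$. Its integral over $\ell_x$ is therefore at least $2(\sup_{\ell_x}\Psi_\nu-\Psi_\nu(x))$. Every path between terminals separated by $S_x$ crosses $\ell_x$, so $\sup_{\ell_x}\Psi_\nu\geq d_\nu(S_x)$. We conclude that
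\[
\int d_\nu(S_x)\,d\mu(x)<\frac12I(\nu-\mu)+\int\Psi_\nu\,d\mu=\frac12I(\nu)+\frac12I(\mu)+\int\varphi\,d\mu.\qedhere
\]
\end{proof}

\begin{lemma}\label{exist}
For every real function $d$ on pairs of terminals, there are $\nu\in\Gamma$ and a constant $F$ such that $d+F\leq d_\nu$, and $d(S)+F=d_\nu(S)$ whenever $m_\nu(S)>0$.
\end{lemma}

\begin{proof}
Fix a large $\rho$ and represent each terminal ray by its point of modulus $\rho$. Consider families $K=(K_{ab})$ of continua in $\{|z|\leq\rho\}$ with $a,b\in K_{ab}$. We also write $K$ for their union, and we put
\[
D_K(z):=\max\{d(a,b):z\in K_{ab}\},\qquad J_K(\mu):=I(\mu)+2\int(\varphi-D_K)\,d\mu.
\]
The function $\varphi-D_K$ is lower semicontinuous on $K$. By \cite[Theorem I.1.3]{SaffTot}, $J_K$ attains its minimum $E(K)$ over the probability measures on $K$ at a unique measure $\nu_K$. This measure has finite energy, and there is a constant $F$ such that
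\begin{equation}\label{frostman}
\Psi_{\nu_K}\geq D_K+F\ \text{ quasi-everywhere on }K,\qquad\Psi_{\nu_K}\leq D_K+F\ \text{ on }\supp\nu_K.
\end{equation}
In particular, $E(K)=2F-I(\nu_K)$ and $\supp\nu_K$ avoids the heavy points.

\smallskip
\noindent\underline{Step 1}: \textit{The function $E$ attains its maximum.} It suffices to prove upper semicontinuity in the Hausdorff metric. Let $K^j_{ab}\to K_{ab}$ for each pair. Write $\nu_K=\sum\nu_{ab}$, where $\nu_{ab}$ is carried by $K_{ab}\cap\{D_K=d(a,b)\}$. Sweep $\nu_{ab}$ onto $K^j_{ab}$ and let $\mu_j$ be the sum of the swept measures. Balayage preserves mass, and at any point it raises the potential by at most $\int g_j\,d\nu_{ab}$, where $g_j$ is the Green function of $K^j_{ab}$ with pole at infinity, extended by zero (see \cite[Section II.4]{SaffTot}). For a continuum of diameter at least $|a-b|$ we have $g_j(z)=O(\mathrm{dist}(z,K^j_{ab})^{1/2})$. Hence $U^{\mu_j}\leq U^{\nu_K}+o(1)$ uniformly in $\bbC$.

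Applying this inequality twice gives $I(\mu_j)\leq I(\nu_K)+o(1)$. Harnack's inequality shows that $U^{\mu_j}-U^{\nu_K}\to0$ near infinity, so $\int W\,d\mu_j\to\int W\,d\nu_K$. Together with the inequality at the points of $\cA$, this gives $\int\varphi\,d\mu_j\leq\int\varphi\,d\nu_K+o(1)$. Finally, $\int D_{K^j}\,d\mu_j\geq\int D_K\,d\nu_K$. Thus $E(K^j)\leq E(K)+o(1)$. From now on $K$ is a maximizer and $\nu:=\nu_K$.

\smallskip
\noindent\underline{Step 2}: \textit{The measure $\nu$ is critical.} Let $h$ be a test field that vanishes at the terminals, and suppose $z\mapsto z+sh(z)$ maps the disk into itself for small $s>0$. Let $K^s$ be the image of $K$ and let $\nu_s$ be the pullback of $\nu_{K^s}$ to $K$. Then
\[
J_K(\nu_s)\geq E(K)\geq E(K^s)=J_K(\nu_s)-s\Real\cD_{\nu_s}(h)+O(s^2).
\]
So $J_K(\nu_s)\to E(K)$, which forces $\nu_s\to\nu$. The kernel in $\cD$ is bounded and is continuous off the diagonal, and $\nu$ has no atoms. Letting $s\to0$, we obtain $\Real\cD_\nu(h)\geq0$.

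We claim that $\supp\nu$ lies in the open disk. For $k=0$ this is Lemma \ref{bound}i. Let $k\geq1$ and let $\omega z^k$ be the leading term of $W$. The continuum $K$ contains a point $z_0$ that lies in $\cA$ or satisfies $\Real(\omega z_0^k)=0$. Hence it contains a continuum of diameter at least $1$ within distance $1$ of $z_0$. The equilibrium potential of that continuum is at most $\log4$, so integrating the first inequality in (\ref{frostman}) against its equilibrium measure gives $F\leq O(\rho^{k-1})$. The second inequality then gives $\Real W\leq o(\rho^k)$ on $\supp\nu$. Put
\[
\zeta:=\frac{\omega z^k}{|\omega z^k|},\qquad g(z):=\frac{4z(\bar\zeta-1)}{k|\omega z^k|},\qquad r:=\frac{\rho}{2}.
\]
Then $gG=4(1-\zeta)+O(1/\rho)$ for $|z|\geq r$, and $\Real\zeta\leq1/2$ on the part of $\supp\nu$ in that region. So for large $\rho$ the function $g$ satisfies the hypotheses of Lemma \ref{bound}ii with $b=O(1)$. The fields $t^mg$ are admissible, because $\zeta=1$ on the terminal rays and $|1-s+s\bar\zeta|\leq1$ for $0\leq s\leq1$. This proves the claim.

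We may now use $\pm h$ and $\pm ih$ for any test field supported in the open disk, and so $\cD_\nu=0$. By (\ref{weyl}) and Weyl's Lemma, $(C^\nu)^2-2GC^\nu$ agrees almost everywhere with a function holomorphic off $\cA$. This function is locally integrable, so its poles are simple, and it is $O(z^{k-2})$ at infinity. Thus $\nu\in\Gamma$.

\smallskip
\noindent\underline{Step 3}: \textit{The levels.} Now that $U^\nu$ is known to be continuous, (\ref{frostman}) gives $\Psi_\nu\geq d(a,b)+F$ on all of $K_{ab}$. For large $\rho$, the function $\Psi_\nu$ increases along the terminal rays outside the disk. Hence $d+F\leq d_\nu$.

Suppose $m_\nu(S)>0$ but $d(S)+F<\lambda:=d_\nu(S)$. The proof of Lemma \ref{splits}iii shows that $S_x$ is locally constant. So there is a closed arc $\sigma$ of generic points, with endpoints $x'$ and $x''$, on which $S_x=S$ and $\Psi_\nu=\lambda$. No terminal lies between $\ell_{x'}$ and $\ell_{x''}$. If $d(a,b)+F\geq\lambda$, then $S$ does not separate $a$ and $b$, so both lie beyond one of these curves, say $\ell_{x'}$. The continuum $K_{ab}\subset\{\Psi_\nu\geq\lambda\}$ meets $\ell_{x'}$ at most in $x'$. Its intersection with the closed side containing $a$ and $b$ is therefore a continuum. Replace $K_{ab}$ by this intersection for all such pairs and call the new family $K'$.

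We have $\Psi_\nu\geq D_{K'}+F$ on $K'$, with strict inequality at the points of $K'$ in the interior of $\sigma$. For $\mu=\nu_{K'}$,
\[
E(K')=E(K)+I(\mu-\nu)+2\int(\Psi_\nu-D_{K'}-F)\,d\mu.
\]
The last two terms are non-negative. The first of them is positive if $\mu\neq\nu$, and the second is positive if $\mu=\nu$. This contradicts the maximality of $E(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Given $d$, take $\nu$ and $F$ from Lemma \ref{exist}. For every critical $\mu\neq\nu$, Lemma \ref{area} gives
\[
L_\mu(d)\leq L_\mu(d_\nu)-F<L_\nu(d_\nu)-F=L_\nu(d).
\]
So the maximum
\[
N(d):=\max_{\mu\in\Gamma}L_\mu(d)
\]
is attained at a unique measure $\nu[d]$. It depends continuously on $d$ because $\Gamma$ is compact, and it is unchanged when a constant is added to $d$. By Lemma \ref{area}, $\nu[d_\mu]=\mu$. Hence $d\mapsto d_{\nu[d]}$ is the required retraction.
\end{proof}

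\subsection{Construction of Equilibria}

We use the following classical facts about (\ref{ode}) at infinity (see \cite{Fed,Wasow}). If $k=0$, infinity is at worst a regular singular point. If $k\geq1$, there are formal solutions $z^\alpha(1+\cdots)$ and $z^\beta e^{2nW}(1+\cdots)$. For each terminal ray $a=\{\arg z=\theta\}$ there is then a solution $y_a$ that is asymptotic to the first of these, with differentiable asymptotics, in the sector $|\arg z-\theta|<3\pi/(2k)$. Every solution that is not a multiple of $y_a$ grows exponentially along the ray. Together with Section \ref{lame}, this attaches a solution $y_a$ to every terminal.

\begin{proof}[Proof of Theorem \ref{local}]
We let $V$ range over a neighborhood of $V_\mu$ in the $p$-dimensional space of polynomials of degree at most $p-1$. This neighborhood will be shrunk finitely many times. Off $\supp\mu\cup\cA$, let $B_V$ be the branch of $\sqrt{R_V}$ that is close to $B$. Since $\mu$ is regular, $Z$ consists of the heavy points and the $2p$ endpoints of the arcs.

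\smallskip
\noindent\underline{Step 1}: \textit{Propagation.} For a nonzero solution $y$ of (\ref{ode}), put
\[
c:=\frac{y'}{ny}-G_n,\qquad\chi:=\frac{c-B_V}{c+B_V}.
\]
Note that $\chi=1$ at the zeros of $y$. From $c'/n+c^2=G_n^2-G_n'/n+V/A$ we calculate
\begin{equation}\label{riccati}
\chi'=nB_V\big(-2\chi+e_1(1-\chi)^2+e_2(1-\chi^2)\big),
\end{equation}
where
\[
e_1=\frac{G_n^2-G^2-G_n'/n}{2R_V},\qquad e_2=-\frac{B_V'}{2nR_V}.
\]
Both $e_1$ and $e_2$ tend to zero uniformly on any set at a positive distance from $Z$, for $V$ near $V_\mu$. Suppose that along a path $\gamma$ we have $\Real(B_V\gamma')\geq\kappa|B_V\gamma'|$ and $|e_1|,|e_2|\leq\eta<\kappa/50$. Let $s$ be arclength in the metric $|B_V\,dz|$. As long as $|\chi|\leq6$, we have $d|\chi|/ds\leq n(-2\kappa|\chi|+100\eta)$. So if $|\chi|\leq5$ initially, then
\begin{equation}\label{decay}
|\chi|\leq5e^{-2\kappa ns}+50\eta/\kappa
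\end{equation}
along the whole path.

Call a family of solutions, indexed by $n$ and $V$, \textit{dominant} at $z$ if $\chi\to0$ uniformly near $(z,V_\mu)$. Call a path in the complement of $\supp\mu\cup\cA$ \textit{downhill} if $\Real(B\gamma')>0$ along it, so that $\Psi$ decreases. For a compact path this condition is stable under small changes of the path and of $V$. Therefore dominance is preserved by analytic continuation along downhill paths.

\smallskip
\noindent\underline{Step 2}: \textit{The terminals.} Let $a\in\cA$. At a point where $|y_a|$ attains its maximum on a small circle $|z-a|=r$, we have $(z-a)y_a'/y_a\geq0$. At that point $(z-a)c$ is within $O(r)$ of $[q_a/n,\infty)$. If $a$ is heavy, then $(z-a)B=\tau_a+O(r)$. If not, then $a$ is an endpoint of an arc, $w=\int_a^zB\,dz$ maps a slit neighborhood of $a$ onto a half-disk in $\{\Real w>0\}$, and $(z-a)B\sim w/2$ has size $r^{1/2}$. In both cases $|c/B_V+1|\geq1/2$ at the maximum point, and so $|\chi|\leq5$ there.

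Now fix $z\neq a$ near $a$ and off the support. If $r$ is small enough, every point of the circle is joined to $z$ by a downhill segment in the coordinate $w=\int B\,dz$, with uniform constants. (From a point on the arc we may leave on either side.) By (\ref{decay}), $y_a$ is dominant at $z$.

Next consider an orthogonal trajectory that tends to infinity with $\Psi$ increasing. Along it $W'dz=-(1+o(1))B\,dz$ and $-B\,dz>0$, so $\arg W\to0$. Thus it approaches the direction of a terminal ray $a$. For fixed $n$ and $V$, the function $\chi$ of $y_a$ tends to zero at infinity along this curve. Applying (\ref{decay}) from infinity inwards shows that $y_a$ is dominant along the curve. By (\ref{riccati}), the difference of two solutions bounded by $6$ decays exponentially in $s$ when $n$ is large. So $\chi$ is a uniform limit of solutions of (\ref{riccati}) with initial value $0$ at distant points, and $y_a'/y_a$ is holomorphic in $V$.

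\smallskip
\noindent\underline{Step 3}: \textit{The arcs.} Let $\sigma$ be an arc with endpoints $e$ and $e'$. We construct a solution $y_e$ on a neighborhood of $\sigma\setminus\{e'\}$ that is dominant at all points of this neighborhood off $\sigma$. We treat the arcs in order of decreasing $\Psi$.

If $e\in\cA$, then $y_e$ has been defined, and it is dominant near $e$ off $\sigma$. Otherwise $e$ is a simple zero of $R$, and exactly one orthogonal trajectory $\gamma_e$ leaves $e$ with $\Psi$ increasing. It ends at a heavy point, at a terminal ray, or on an arc that has already been treated. In each case a solution is available that is dominant on $\gamma_e$ near this end. In the last case we use the solution attached to either endpoint of that arc, taking the endpoint where $\gamma_e$ lands if it lands at one. Let $y_e$ be the continuation of this solution along $\gamma_e$ to a full neighborhood of $e$.

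In the slit neighborhood of $e$, the argument of $w=\int_e^zB\,dz$ runs through $(-\pi/2,5\pi/2)$, and $\gamma_e$ is given by $\arg w=\pi$. Points near $e$ with $0<\arg w<2\pi$ are reached from $\gamma_e$ by one downhill segment, and the remaining points by two. So $y_e$ is again dominant near $e$ off $\sigma$. In both cases we now continue $y_e$ along $\sigma$. Points close to the interior of $\sigma$ are reached from points near $e$ by downhill segments that are almost parallel to $\sigma$. This completes the construction.

We will need to know that the arcs and the curves $\gamma_e$ form a connected system. Consider the graph whose vertices are the arcs, the heavy points, and the terminal rays, and whose edges are the $\gamma_e$. If $l$ points of $\cA$ are not heavy, this graph has $2p+1-l$ vertices and $2p-l$ edges. Suppose it had a cycle, and let $\sigma$ be an arc of the cycle on which $\Psi$ is smallest. The cycle must leave $\sigma$ through both endpoints. It would then join the two sides of $\ell_x$, for generic $x\in\sigma$, within $\{\Psi>\Psi(x)\}$. This is impossible, so the graph is a tree.

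\smallskip
\noindent\underline{Step 4}: \textit{The period map.} Take points $z_j^\pm$ close to $\sigma_j$, on opposite sides of it and on one orthogonal trajectory. Let $\cC_j$ be a thin positively oriented loop around $\sigma_j$ that runs from $z_j^-$ to $z_j^+$ around one endpoint $e$ and returns around the other endpoint $e'$. Define
\[
\bm_j^{(n)}(V):=\frac1{2\pi in}\bigg(\int_{z_j^-}^{z_j^+}\frac{y_e'}{y_e}\,dz+\int_{z_j^+}^{z_j^-}\frac{y_{e'}'}{y_{e'}}\,dz\bigg),\qquad\bm_j(V):=\frac1{2\pi i}\oint_{\cC_j}B_V\,dz,
\]
where the first two integrals follow $\cC_j$. These functions are holomorphic in $V$. Since $G$ is holomorphic inside $\cC_j$, we have $\bm_j(V_\mu)=m_j$, and Step 3 gives $\bm^{(n)}\to\bm$ uniformly near $V_\mu$.

The derivative of $\bm_j$ at $V_\mu$ in the direction $\dot V$ is $\frac1{4\pi i}\oint_{\cC_j}\dot V(A^2R)^{-1/2}dz$. Suppose it vanishes for all $j$. Summing over $j$ shows that $\deg\dot V\leq p-2$. The integrand is then a holomorphic differential with zero $a$-periods on the hyperelliptic curve of $\sqrt{A^2R}$, so $\dot V=0$. Hence there is a ball $\cU$ about $V_\mu$ on which $\bm$ is injective, and so is $\bm^{(n)}$ for large $n$. The images contain a fixed neighborhood of $(m_1,\ldots,m_p)$, and there the inverses converge uniformly.

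\smallskip
\noindent\underline{Step 5}: \textit{If $V\in\cU$ and $n\bm^{(n)}(V)\in\bbZ^p$, then (\ref{ode}) has a polynomial solution.} The hypothesis says that
\[
y_e(z_j^+)y_{e'}(z_j^-)=y_e(z_j^-)y_{e'}(z_j^+).
\]
So a nontrivial combination of $y_e$ and $y_{e'}$ vanishes at both points $z_j^\pm$. No nonzero solution can do so. This follows from (\ref{decay}) on the orthogonal segment between the two points, with the branch of $\sqrt{R_V}$ continued across $\sigma_j$. Thus $y_e$ and $y_{e'}$ are proportional for every arc.

By Step 3, the logarithmic derivatives of all the $y_e$ and $y_a$ now fit together into one meromorphic function on a connected open set. This set contains $\cA$ and a distant sector around each terminal ray. On a Jordan subdomain containing $\cA$ we obtain a single-valued holomorphic solution $y$. Its monodromy is trivial, so it is entire, and it is a multiple of $y_a$ for every terminal $a$. If $k\geq1$, the sectors $|\arg z-\theta|\leq\pi/k$ around the terminal rays cover the plane. So for every $k$, the solution $y$ has polynomial growth and is a polynomial.

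\smallskip
\noindent\underline{Step 6}: \textit{If $V\in\cU$ and $y$ is a nonzero polynomial solution, then $y$ has $n\bm_j^{(n)}(V)$ zeros inside $\cC_j$ and no other zeros.} Such a solution is a multiple of every $y_a$, and hence of every $y_e$. So the count inside $\cC_j$ is the argument principle. The leading coefficient of $V$ shows that $n/2\leq\deg y\leq2n$ when $\cU$ is small. By the proof of Proposition \ref{limits}, all zeros lie in a fixed disk.

Remove from this disk the interiors of the loops and open disks of a small radius $r$ about the heavy points. Each remaining point lies on a downhill orthogonal trajectory that comes from the support, a heavy point, or a terminal ray. So a continuation of one of our solutions is dominant there. By compactness, $y$ has no zeros in the remaining set if $\cU$ is small and $n$ is large. Finally, suppose $i\geq1$ zeros lie within $r$ of a heavy point $a$. Multiplying their equations (\ref{equil}) by $z_j-a$ and adding gives $i(i-1)/2+iq_a=O(irn)$, with a constant independent of $r$. This is false for small $r$, because $q_a/n\to\tau_a>0$.

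\smallskip
\noindent\underline{Step 7}: \textit{Conclusion.} Let the integers $n_j$ have sum $n$, with each $n_j/n$ close to $m_j$. By Steps 4--6, there is exactly one equilibrium with $V\in\cU$ and with $n_j$ charges inside each $\cC_j$. The loops can be taken within any prescribed distance $\delta$ of the arcs. This gives the existence claim in (i), and the last sentence of (i) follows from Step 6 and Proposition \ref{limits}.

For uniqueness, fix one choice of the loops and of $\cU$. We must show that every equilibrium as in (i) has $V\in\cU$ when $\delta$, $\eps$, and $1/n$ are small. Otherwise Proposition \ref{limits} yields a critical measure $\nu\neq\mu$ with $\nu(\sigma_j)=m_j$ for all $j$. It is regular, with one arc inside each $\sigma_j$. By analyticity, $R_{V_\nu}dz^2$ is real along all of $\sigma_j$, and in the interior of $\sigma_j$ it vanishes only at endpoints of the arc of $\nu$. The rest of $\sigma_j$ leaves such an endpoint in the direction opposite to that arc, so it follows the orthogonal trajectory on which $\Psi_\nu$ increases. Thus $\Psi_\nu$ takes its minimum over $\sigma_j$ on $\supp\nu$, while $\Psi_\mu$ is constant on $\sigma_j$. Therefore
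\[
I(\mu-\nu)=\int(\Psi_\mu-\Psi_\nu)\,d(\mu-\nu)\leq0,
\]
which contradicts $\nu\neq\mu$.

To prove (ii), let $\nu\in\Gamma$ be near $\mu$. A point of $\supp\nu$ on or outside the loops would be at a definite distance from the zeros and poles of $R_{V_\nu}$. By Lemma \ref{shape}i, $\nu$ would then carry a definite mass away from $\supp\mu$, which is impossible. So $\supp\nu$ lies inside the loops, $\nu$ is regular, and its masses are $\bm(V_\nu)$. Conversely, let $m'$ be a real vector near $(m_1,\ldots,m_p)$ whose entries have sum $1$. Take the equilibria constructed above with $n_j/n\to m_j'$. By Proposition \ref{limits}, they converge to a critical measure $\nu$ with $V_\nu=\bm^{-1}(m')$. Part (ii) now follows from Lemma \ref{shape}iii.
\end{proof}

\subsection{Counting Critical Measures}

Fix $\nu\in\Gamma$. For a split $S$, let $M(S)$ be the set of separated pairs at which the maximum $d_\nu(S)$ is attained. The \textit{mass of a cut} $M$ is $m_\nu(M):=\sum_{M(S)=M}m_\nu(S)$. By Lemma \ref{splits}i, the masses of the cuts have sum $1$. The \textit{mass of a cluster} $P$ is the total mass of its cuts, which equals $\nu\{x:P(x)=P\}$.

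Call $\nu$ \textit{binary} if it has $p$ clusters and all of them have positive mass. Since $P(x)$ is constant on each component of the support, a binary measure is regular and its cluster masses are the masses of its arcs.

\begin{lemma}\label{rigid}
A critical measure is determined by its clusters and their masses.
\end{lemma}

\begin{proof}
Suppose $\mu$ and $\nu$ have the same clusters $P$ and the same masses $m_P$, with levels $\lambda_P^\mu$ and $\lambda_P^\nu$. At a generic point $x$ of $\mu$ we have $d_\mu(S_x)=\lambda^\mu_{P(x)}$ and $d_\nu(S_x)\geq\lambda^\nu_{P(x)}$. Hence
\[
L_\mu(d_\nu)-L_\mu(d_\mu)\geq\sum_Pm_P(\lambda_P^\nu-\lambda_P^\mu).
\]
Adding the same inequality with $\mu$ and $\nu$ exchanged gives $L_\mu(d_\nu)+L_\nu(d_\mu)\geq L_\nu(d_\nu)+L_\mu(d_\mu)$. By Lemma \ref{area}, $\mu=\nu$.
\end{proof}

Let $\Gamma_n$ be the set of critical measures for which the mass of every cut is a multiple of $1/n$. By (\ref{children}), a measure that is not binary has at most $p-1$ clusters of positive mass. So Lemma \ref{rigid} gives
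\begin{equation}\label{few}
\#\{\nu\in\Gamma_n:\nu\text{ is not binary}\}=O(n^{p-2}).
\end{equation}

We now produce elements of $\Gamma_n$ from polynomials. Introduce one variable $\xi_{ab}=-\xi_{ba}$ for each pair of terminals, and for $Q\subset\cT$ put
\[
X_Q:=\sum_{a\in Q,\ b\notin Q}\xi_{ab}=\sum_{a\in Q}X_{\{a\}}.
\]
These linear forms span a space of dimension $p$. Let $\cF_n$ be the space of homogeneous polynomials of degree $n$ in these forms, so that $\dim\cF_n=H_n$. Given $d$, assign the weight $d(a,b)$ to $\xi_{ab}$. For nonzero $f\in\cF_n$, let $\deg_df$ be the largest weight of a monomial in the variables $\xi_{ab}$ that occurs in $f$, and let $\ini_df$ be the sum of the terms of that weight. For a cut $M$ with parts $P'$ and $P''$, put $Y_M:=\sum_{a\in P',\,b\in P''}\xi_{ab}$, which is defined up to sign.

\begin{lemma}\label{initial}
Let $f\in\cF_n$ be nonzero and let $\nu$ maximize $\deg_{d_\nu}f-nN(d_\nu)$ over $\Gamma$. Then $\nu\in\Gamma_n$ and
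\begin{equation}\label{factor}
\ini_{d_\nu}f=\mathrm{const}\cdot\prod_MY_M^{\,nm_\nu(M)},
\end{equation}
where $M$ runs over the cuts of the clusters of $\nu$.
\end{lemma}

\begin{proof}
First, $d_\nu$ maximizes $\deg_df-nN(d)$ over all functions $d$. Indeed, if $\mu=\nu[d]$, then $d+F\leq d_\mu$ and $N(d)+F=N(d_\mu)$ for some constant $F$. So replacing $d$ by $d_\mu$ does not decrease this expression.

Next we describe $g:=\ini_{d_\nu}f$. If $Q$ is a child of $P$, then $\ini_{d_\nu}X_Q=Y_Q:=\sum_{a\in Q,\,b\in P\setminus Q}\xi_{ab}$. Each pair $a,b$ lies in different children $Q,Q'$ of exactly one cluster, and the coefficient of $\xi_{ab}$ in a combination $\sum c_QY_Q$ is $c_Q-c_{Q'}$. This has two consequences.

The first is that if we omit one child of each cluster, the remaining $p$ forms $Y_Q$ are linearly independent. The corresponding forms $X_Q$ are therefore a basis of the span of all the $X_Q$. Expanding $f$ in this basis shows that $g$ is a polynomial in the $Y_Q$.

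The second is that, for a cut $M$, the only forms in the span of the $Y_Q$ that involve just the variables of $M$ are the multiples of $Y_M$. If we complete $Y_M$ to a basis of this span, the other basis elements thus remain independent when the variables of $M$ are set to zero. So the exponent $j_M$ of $Y_M$ in the factorization of $g$ equals the smallest degree, in the variables of $M$, of a monomial of $g$.

Let $d^s$ be obtained from $d_\nu$ by subtracting a small $s>0$ on the pairs in $M$, and put $\nu_s:=\nu[d^s]$. Then $\deg_{d^s}f=\deg_{d_\nu}f-sj_M$, while
\[
N(d^s)-N(d_\nu)\leq L_{\nu_s}(d^s)-L_{\nu_s}(d_\nu)\leq-s\sum_{M(S)=M}m_{\nu_s}(S).
\]
Here $M(S)$ still refers to $d_\nu$. By maximality, $j_M\geq n\sum_{M(S)=M}m_{\nu_s}(S)$. As $s\to0$ we have $\nu_s\to\nu$, so Lemma \ref{splits}iii gives $j_M\geq nm_\nu(M)$. The forms $Y_M$ are pairwise non-proportional, and so
\[
n=\deg g\geq\sum_Mj_M\geq n\sum_Mm_\nu(M)=n.
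\]
Equality holds throughout, which proves the lemma.
\end{proof}

\begin{lemma}\label{volume}
We have $|\Gamma_n|\geq H_n$ for all $n$, and $\Theta(\Greg)\geq1$.
\end{lemma}

\begin{proof}
For each $\nu\in\Gamma_n$, choose one monomial that occurs in the product in (\ref{factor}). Send $f\in\cF_n$ to the list of its coefficients at these monomials. By Lemma \ref{initial} this linear map is injective, which proves the first claim.

Let $\Gamma_\cP$ be the set of binary measures with a given family $\cP$ of clusters. A proper subset $P$ of $\cT$ with at least two elements is a cluster exactly when every value of $d_\nu$ inside $P$ exceeds every value between $P$ and its complement. This is an open condition, so clusters persist under small perturbations.

Say that a split has \textit{type} $P\in\cP$ if the members of $\cP$ that it divides are exactly those containing $P$. Let $\pi_P(\nu)$ be the sum of $m_\nu(S)$ over the splits of type $P$. By Lemma \ref{splits}, the map $\pi=(\pi_P)_{P\in\cP}$ is continuous on $\Gamma$, and it lists the cluster masses of any measure whose family of clusters is $\cP$. Thus $\Gamma_\cP$ is open in $\Gamma$, and $\pi$ is injective on it by Lemma \ref{rigid}.

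We claim that $\pi(\overline{\Gamma_\cP}\setminus\Gamma_\cP)$ is a null set in the hyperplane where the coordinates have sum $1$. The clusters of a measure $\nu\in\overline{\Gamma_\cP}\setminus\Gamma_\cP$ form a subfamily $\cP'\subset\cP$. If $\cP'=\cP$, then a coordinate of $\pi(\nu)$ vanishes. Suppose $\cP'\neq\cP$. A split with $m_\nu(S)>0$ also has positive mass for nearby measures in $\Gamma_\cP$, so it has some type $P$. By Lemma \ref{splits}ii, it contributes to the mass of the smallest member of $\cP'$ that contains $P$. Hence the cluster masses of $\nu$ are obtained by adding the coordinates of $\pi(\nu)$ in groups that depend only on $\cP'$. By Lemma \ref{rigid}, these sums determine $\pi(\nu)$. So for fixed $\cP'$, the points $\pi(\nu)$ form a $\sigma$-compact set that meets each line in a certain direction at most once. The claim follows from Fubini's Theorem.

A compact subset of the hyperplane with volume $v$ contains at most $(v+o(1))n^{p-1}$ points of $\frac1n\bbZ^p$. The volume of $\pi(\overline{\Gamma_\cP})$ is at most $\Theta(\Gamma_\cP)/(p-1)!$, because on $\Gamma_\cP$ the coordinates of $\pi$ are the masses of the arcs in some order. Together with (\ref{few}), this gives
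\[
H_n\leq|\Gamma_n|\leq\frac{n^{p-1}}{(p-1)!}\Big(\sum_\cP\Theta(\Gamma_\cP)+o(1)\Big).
\]
The sets $\Gamma_\cP$ are disjoint and $H_n\sim n^{p-1}/(p-1)!$, so the second claim follows.
\end{proof}

\begin{lemma}\label{dense}
The binary measures are dense in $\Gamma$.
\end{lemma}

\begin{proof}
Fix $\mu\in\Gamma$ and $\eps>0$, and let $J$ be the number of splits. Consider the lists $(n_S)$ of positive integers with sum $n$ that satisfy $|n_S/n-m_\mu(S)|<\eps$. For large $n$ there are at least $cn^{J-1}$ of them, where $c>0$. To each list we attach the polynomial $f=\prod_SX_S^{n_S}$, where $X_S$ is the form of either part of $S$, and a maximizer $\nu$ from Lemma \ref{initial}.

We have $\deg_df=\sum_Sn_Sd(S)$, and the functions $d_\nu$ are uniformly bounded. Comparing $\nu$ with the competitor $\mu$ therefore gives $N(d_\nu)-L_\mu(d_\nu)\leq O(\eps)$. By Lemma \ref{area}, the left side is a continuous function on $\Gamma$ that is positive except at $\mu$. So $\nu$ is as close to $\mu$ as we wish when $\eps$ is small.

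Since $\ini_{d_\nu}f=\prod_S(\ini_{d_\nu}X_S)^{n_S}$, unique factorization in (\ref{factor}) gives
\[
\sum_{M(S)=M}n_S=nm_\nu(M)
\]
for each cut $M$. There are at least $p$ cuts by (\ref{children}). Each is $M(S)$ for some $S$, since we may take one part of the cut as a part of $S$. So a given $\nu$ imposes at least $p$ independent linear conditions on $(n_S)$, and it arises from $O(n^{J-p})$ lists. By (\ref{few}), only $O(n^{J-2})$ lists lead to a measure that is not binary. Hence some list leads to a binary measure when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Density follows from Lemma \ref{dense}. Let $\Theta'$ be a weak limit point of the measures $H_n^{-1}\sum_{\nu\in\cE_n}\delta_\nu$. Its mass is at most $1$ by Proposition \ref{limits}.

Fix $\mu\in\Greg$. The proof of Theorem \ref{local} attaches distinct equilibria to the points $m'\in\frac1n\bbZ^p$ that have sum $1$ and lie in a small ball about the masses of $\mu$. The Van Vleck polynomial attached to $m'$ is $\bm^{-1}(m')+o(1)$, uniformly in $m'$. By Proposition \ref{limits} and Lemma \ref{shape}iii, the counting measure is then within $o(1)$ of the regular measure near $\mu$ with masses $m'$. Passing to the limit in these Riemann sums shows that $\Theta'\geq\Theta$ near $\mu$. Thus $\Theta'\geq\Theta$ on all of $\Greg$.

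By Lemma \ref{volume}, it follows that $\Theta$ has mass $1$ and that $\Theta'=\Theta$. This proves (\ref{equid}). The support of $\Theta$ is $\overline{\Greg}=\Gamma$, so every neighborhood of a critical measure meets $\cE_n$ for all large $n$. All limit points of the sets $\cE_n$ lie in $\Gamma$ by Proposition \ref{limits}. Since $\Gamma$ is compact, these two facts give convergence in the Hausdorff metric.
\end{proof}

\section{Examples}\label{exa}

\subsection{Example: Three Constant Charges.}
Let $W=0$, let $\cA$ consist of three points that are not collinear, and keep the $q_a$ constant. Then $V_\mu(z)=z-v$. It is shown in \cite{MR1,MR2} that $v$ ranges over three arcs, which join the points of $\cA$ to the center of the continuum of least capacity containing $\cA$. Along the arc that starts at $a$, the mass of one component of $\supp\mu$ runs from $0$ to $M_a$, where $M_a$ is the equilibrium mass of the corresponding leg of that continuum. In this case the statement $\Theta(\Greg)=1$ is the identity $\sum_aM_a=1$.

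\subsection{Example: The Cubic Field.}
Let $\cA$ be empty and let $W(z)=z^3/3$. Then $p=2$ and
\[
R(z)=z^4-2z+v,\qquad v=-2\int z\,d\mu(z).
\]
By Corollary \ref{vv}, the possible values of $v$ form an arc or a tripod. This set is invariant under rotation by $2\pi/3$, so it is a tripod centered at $0$ and each leg has $\Theta$-measure $1/3$. Complex conjugation preserves one leg, which must then be a real segment.

By Theorem \ref{local}ii, the measure at the tip of this leg is not regular, so its support is connected. If $R$ had four simple zeros there, the support would be a star with three edges, and the proof of Lemma \ref{splits} would show that $d_\mu$ is constant. But $d_\mu$ is also constant at $v=0$ by symmetry, and this contradicts Theorem \ref{classify}. So $R$ has a multiple zero at the tip, which means that $v^3=27/16$. The limit set therefore consists of the three segments from $0$ to the cube roots of $27/16$. Up to scaling, this is the star found by Shapiro and Tater \cite{ShT} in the spectrum of the quasi-exactly solvable quartic oscillator.

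\subsection{Example: An Attracting Charge.}\label{attract}
It is observed in \cite[Section 4.1]{Sim} that a charge $(1-n)/2$ at the origin holds the $n^{th}$ roots of unity in equilibrium. The same charge holds every regular $n$-gon centered at the origin. So once negative charges are allowed, even the finiteness of the set of equilibria can fail. An extension of our theorems to attracting charges would need additional hypotheses, and we do not prove one here.

\end{document}
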